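\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\NE}{\overline{\operatorname{NE}}}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\SEnd}{SEnd}
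\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Cone of curves and int-amplified endomorphisms]
{The cone of curves of a projective variety admitting an int-amplified endomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a projective variety, with arbitrary singularities, which has an int-amplified endomorphism. We prove that the whole cone $\NE(X)$ is the sum of finitely many rays spanned by rational curves and the images of the cones of finitely many abelian varieties. The nef cones of such varieties are exactly the pointed full-dimensional cones defined by a rational linear matrix inequality.

For normal $X$, we also prove that a single submonoid of $\SEnd(X)$, of explicitly bounded index, makes all log minimal model programs equivariant at once.
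\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ground field is $\C$; see Remark \ref{rem-field} for other fields of characteristic zero. Write $\SEnd(X)$ for the monoid of surjective endomorphisms of a projective variety $X$. An element $f$ is {\it int-amplified} if $f^*L-L$ is ample for some ample Cartier divisor $L$. This holds when $f$ is {\it polarized}, that is, when $f^*L\sim qL$ with $L$ ample and $q>1$.

Suppose that $X$ has an int-amplified endomorphism. Meng and Zhang \cite[Theorem 1.1]{MZ} proved that $\NE(X)$ has finitely many {\it contractible} extremal rays. For $\Q$-factorial normal $X$, they deduced that each finite sequence of steps of the minimal model program (MMP) is equivariant for a finite-index submonoid of $\SEnd(X)$, which depends on the sequence. We strengthen both assertions.

The contractible rays may be a very small part of $\NE(X)$. Our main result describes the entire cone. It assumes nothing about contractibility, the sign of $K_X$, or the singularities of $X$.

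\begin{theorem}\label{main-cone}
Let $X$ be a projective variety, possibly non-normal, with an int-amplified endomorphism. Then there are finitely many rational curves $C_1,\dots,C_k\subseteq X$ and finitely many finite morphisms $\alpha_j:A_j\to X$ $(1\le j\le l)$ from abelian varieties such that
$$\NE(X)=\sum_{i=1}^k\R_{\ge0}[C_i]+\sum_{j=1}^l(\alpha_j)_*\NE(A_j).$$
Equivalently, $D\in\N^1(X)$ is nef if and only if all $D\cdot C_i\ge0$ and all $\alpha_j^*D$ are nef.
\end{theorem}

The next theorem shows that there is no further restriction on the shape of the cone. We write $S\succeq0$ if a symmetric matrix $S$ is positive semidefinite.

\begin{theorem}\label{main-lmi}
Let $V\neq0$ be a finite-dimensional $\Q$-vector space. Let $\mathcal K\subseteq V_\R$ be a closed convex cone which has non-empty interior and contains no line. The following are equivalent.
\begin{itemize}
\item[(1)] $(V,\mathcal K)\cong(\NS_\Q(X),\Nef(X))$ for a projective variety $X$ with an int-amplified endomorphism.
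\item[(2)] The same holds for a normal projective variety $X$ with a polarized endomorphism.
\item[(3)] $\mathcal K=\{t\in V_\R\mid M(t)\succeq0\}$ for a linear map $M$ from $V$ to a space of rational symmetric matrices.
\end{itemize}
\end{theorem}

A contractible extremal ray in the sense of \cite[Definition 4.1]{MZ} is orthogonal to a facet, i.e., a face of codimension one, of $\Nef(X)$. So (1) below contains \cite[Theorem 1.1(1)]{MZ}.

\begin{corollary}\label{main-cor}
Let $X$ be as in Theorem \ref{main-cone}. Then:
\begin{itemize}
\item[(1)] $\Nef(X)$ is semialgebraic and has finitely many facets.
\item[(2)] If $\NE(X)$ has at most countably many extremal rays, it is polyhedral.
\item[(3)] A Cartier divisor with positive degree on every curve of $X$ is ample.
\end{itemize}
\end{corollary}

We turn to the MMP. For normal $X$, let $\rho_w(X)$ be the rank of the group of Weil divisors modulo algebraic equivalence. It is the Picard number if $X$ is $\Q$-factorial. Put
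$$b(r):=2^{\lfloor r/2\rfloor}\prod_{\ell\text{ prime}}\ell^{\,\sum_{j\ge0}\lfloor r/(\ell^j(\ell-1))\rfloor}.$$
In a log MMP we allow non-$\Q$-factorial varieties, Fano contractions, and a new log canonical boundary at every step (cf.~Definition \ref{def-mmp}).

\begin{theorem}\label{main-mmp}
Let $X$ be a normal projective variety with an int-amplified endomorphism. There is a homomorphism from $\SEnd(X)$ onto a finite group $\Phi$, with kernel $G$, such that:
\begin{itemize}
\item[(1)] Every finite log MMP starting from $X$ is $G$-equivariant.
\item[(2)] The order of $\Phi$ divides $b(\rho_w(X))$.
\end{itemize}
\end{theorem}

\begin{remark}
Mertens' estimate gives $\log b(r)\le r\log r+O(r)$, so $b(r)\le c^r r!$ for an absolute constant $c$. For $X=(\PP^1)^r$, assertion (1) forces the permutations of the factors to inject into $\Phi$. Thus (2) is optimal up to an exponential factor.
\end{remark}

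\begin{example}
Let $E$ be an elliptic curve.

(1) Let $L\in\Pic^0(E)$ be non-torsion. Multiplication by $2$ on $E$ and squaring on the fibres define an int-amplified endomorphism of $\PP(\OO_E\oplus L)$. The two obvious sections span an extremal ray which is not contractible.

(2) The cone $\NE(E\times E)$ is round, so the abelian summands in Theorem \ref{main-cone} cannot be replaced by finitely many rays.
\end{example}

\medskip
\noindent{\bf Comparison with earlier work.}
Chang and Luo \cite[Proposition 5.8]{CL} gave a quantitative form of the finiteness of contractible rays. Yoshikawa \cite{Y2} proved that a $\Q$-factorial klt variety with an int-amplified endomorphism has a quasi-\'etale cover of Fano type over its Albanese variety. This describes the relative cone over that Albanese variety, and hence all of $\NE(X)$ when $X$ is smooth and rationally connected. He also proved that $X$ is of Calabi--Yau type when it is $\Q$-Gorenstein or of klt type \cite{Y3}. Theorem \ref{main-cone} accounts as well for the curves which are not vertical over the Albanese variety, and it allows all singularities.

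The proof is an induction on the totally periodic subvarieties. The main step, Proposition \ref{prop-key}, says that they determine the cone together with at most $\dim X$ rational curves, unless $X$ is klt and $-K_X$ is nef. In that last case we use \cite{Y2} and a theorem of Wang \cite{Wa}. The main step takes place on a log canonical model of $X$, and it does not require $f$ to lift to this model.

We do not settle the following.

\begin{question}
Let $X$ be as in Theorem \ref{main-mmp}. Are there only finitely many maps $X\dashrightarrow Y$ given by a finite log MMP?
\end{question}

\section{Preliminaries}

\noindent{\bf Terminology and notation.}
We follow \cite{KM}, except that $a(E;X,B)$ denotes the {\it log} discrepancy. Calling a variety lc or klt includes that it is normal and $\Q$-Gorenstein. We write $\N^1(X)=\NS(X)\otimes\R$. Surjective endomorphisms of projective varieties are finite. The ramification divisor of such a map $f$ on a normal variety is $R_f$.

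Let $H$ be ample and let $W\subseteq X$ be closed. A class $D\in\N^1(X)$ is {\it ample along $W$} if there is $\delta>0$ such that $D\cdot C\ge\delta H\cdot C$ for all curves $C\subseteq W$.

We use the following facts from \cite[Sections 2 and 3]{Me}. A surjective endomorphism $f$ is int-amplified if and only if all eigenvalues of $f^*|_{\N^1(X)}$ have modulus greater than $1$. The property passes to iterates, to invariant subvarieties and to equivariant surjective images. It is invariant under equivariant birational maps.

A closed subset $W$ is {\it totally periodic} if $f^{-s}(W)=W$ for some $s>0$.

\begin{theorem}[{\cite[Lemmas 3.1, 3.5 and Proposition 3.6]{MZ}}]\label{thm-MZ}
Let $f$ be an int-amplified endomorphism of a projective variety $X$. There are finitely many totally periodic closed subsets, and their irreducible components are totally periodic. A closed subset $W$ with $f^{-k}(f^k(W))=W$ for all $k\ge0$ is totally periodic.
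\end{theorem}

Throughout, $Z$ denotes the union of the totally periodic proper closed subsets. It is a proper closed subset, possibly empty, and it is unchanged when $f$ is replaced by an iterate.

\begin{theorem}[{\cite[Theorem 1.1]{Fu}}]\label{thm-cone}
Let $(Y,\Delta)$ be a projective lc pair of dimension $n$. Then $\NE(Y)$ is the sum of its $(K_Y+\Delta)$-non-negative part and of its $(K_Y+\Delta)$-negative extremal rays. Each such ray $R$ is spanned by a rational curve $\Gamma$ with $-(K_Y+\Delta)\cdot\Gamma\le2n$. It has a contraction $Y\to S$ with $S$ projective, and line bundles of degree zero on $R$ descend to $S$.
\end{theorem}

\begin{theorem}[{\cite[Izumi's Theorem and Corollary E]{BFJ}}]\label{thm-izumi}
Let $y$ be a closed point, with maximal ideal $\mm$, of a normal variety over an algebraically closed field.
\begin{itemize}
\item[(1)] For a divisorial valuation $v$ centred at $y$, there is $c>0$ such that $\max\{j\mid\varphi\in\mm^j\}\ge c\,v(\varphi)$ for all non-zero $\varphi\in\mm$.
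\item[(2)] Take a projective resolution whose fibre over $y$ is a divisor with simple normal crossing support, the non-empty intersections of its components being irreducible. View its dual complex $\Sigma$ as a compact set of monomial valuations. Then $(v,v')\mapsto\sup_{\mm\setminus0}v/v'$ is finite and continuous on $\Sigma\times\Sigma$.
\end{itemize}
\end{theorem}

Let $X$ be normal and projective. Let $\Cl^0(X)\subseteq\Cl(X)$ be the group of algebraically trivial Weil divisor classes. These are the pullbacks of $\Pic^0$ under the rational map from $X$ to the Albanese variety of a resolution. The space
$$\NS^w(X):=(\Cl(X)/\Cl^0(X))\otimes\Q$$
has finite dimension $\rho_w(X)$. It contains $\NS_\Q(X)$ by the Hodge index theorem.

\begin{lemma}\label{lem-cl}
For $g\in\SEnd(X)$, the pullback $g^*$ is bijective on $\NS^w(X)$ and surjective on $\Cl(X)\otimes\Q$.
\end{lemma}

\begin{proof}
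The map $g$ induces a surjective endomorphism of the Albanese variety above, so $g^*\Cl^0(X)=\Cl^0(X)$. Since $g_*g^*=\deg g$, the map $g_*$ preserves $\Cl^0(X)$, and $g^*$ is injective on $\NS^w(X)$. This space has finite dimension, and both assertions follow.
\end{proof}

\section{Totally periodic base loci}

In this section and the next, $f$ is an int-amplified endomorphism of a normal projective variety $X$ of dimension $n\ge1$.

\begin{definition}
A prime divisor $E$ over $X$ is {\it undecomposed} if, for every $k>0$, the valuation $\ord_E$ is the only extension to $\C(X)$ of its restriction to $(f^k)^*\C(X)$. A projective birational morphism $\mu:Y\to X$ from a normal variety is {\it admissible} if every $\mu$-exceptional prime divisor is undecomposed and has centre in $Z$. We then put $Z_Y:=\mu^{-1}(Z)$.
\end{definition}

Small morphisms, including the identity, are admissible. A divisor which is undecomposed for an iterate of $f$ is undecomposed for $f$.

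In \cite[Lemma 4.3]{MZ}, Theorem \ref{thm-MZ} is applied to exceptional loci. We apply it to base loci on an admissible model.

\begin{lemma}\label{lem-base}
Let $\mu:Y\to X$ be admissible.
\begin{itemize}
\item[(1)] Let $M$ be an effective $\Q$-divisor on $Y$ and $y\notin Z_Y$. Then there is an effective $\Theta\sim_\Q M$ with $y\notin\Supp\Theta$.
\item[(2)] A pseudo-effective class in $\N^1(Y)$ has non-negative degree on every curve not contained in $Z_Y$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $W\subsetneq X$ be the intersection of the sets $\Supp\mu_*\Theta$ over all effective $\Theta\sim_\Q M$. The exceptional divisors lie in $Z_Y$, so for (1) it suffices to prove $W\subseteq Z$. By Theorem \ref{thm-MZ}, it is enough to show that $X\setminus W$ is a union of fibres of $h:=f^k$ for each $k$.

Let $x\notin W$ and choose $\Theta$ with $x\notin\Supp\mu_*\Theta$. By Lemma \ref{lem-cl}, after multiplying $M$ and $\Theta$ by a positive integer we have
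$$\mu_*\Theta=h^*D+\dv_X(\varphi)$$
for a Weil divisor $D$ and a rational function $\varphi$. Let
$$\varphi^d+(h^*c_1)\varphi^{d-1}+\dots+h^*c_d=0$$
be the minimal equation of $\varphi$ over $h^*\C(X)$. For $c_i\ne0$, put
$$u_i:=\frac{h^*c_i}{\varphi^i},\qquad \Theta_i:=\Theta+\tfrac1i\dv_Y(u_i),\qquad D_i:=D+\tfrac1i\dv_X(c_i).$$
Then $\Theta_i\sim_\Q M$ and $\mu_*\Theta_i=h^*D_i$.

We claim that $\Theta_i\ge0$. Up to sign, $h^*c_i$ is the $i$-th elementary symmetric function of the conjugates of $\varphi$. So if all extensions to $\C(X)$ of a valuation $w$ of $h^*\C(X)$ are at least $\lambda$ on $\varphi$, then $w(h^*c_i)\ge i\lambda$. Applied to the prime divisors of $X$, this gives $D_i\ge0$. Applied to a $\mu$-exceptional divisor $E$, which is undecomposed, it gives $\ord_E(u_i)\ge0$. The claim follows.

Near $x$ we have $\dv_X(u_i)=i\,h^*D_i\ge0$, so the $u_i$ are regular at $x$. Their sum is $-1$, so some $u_i$ is a unit at $x$. For this $i$, the set $\Supp\mu_*\Theta_i$ avoids $x$. It equals $h^{-1}(\Supp D_i)$ by the going-down theorem. Hence it avoids $h^{-1}(h(x))$, and so does $W$. This proves (1).

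A pseudo-effective class is a limit of effective $\Q$-Cartier classes, so (1) implies (2).
\end{proof}

The next lemma turns a failure of nefness into a positive Seshadri constant.

\begin{lemma}\label{lem-sesh}
Let $\mu:Y\to X$ be admissible. Let $N\in\N^1(Y)$ be ample along $Z_Y$ and not big. Let $M$ be a $\Q$-Cartier divisor such that $M$ and $N-M$ are pseudo-effective. Then $M$ is nef.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-base}, $N$ is nef. Suppose that $M\cdot C_0<0$ for a curve $C_0$. Then $n\ge2$ and $C_0\subseteq Z_Y$. Take a resolution $p:\widetilde Y\to Y$ containing a smooth curve $C$ with $p(C)=C_0$. Fix $\tilde y\in C$ and put $y:=p(\tilde y)$.

Embed the conormal bundle $\mathcal N^*$ of $C$ in a direct sum of copies of a line bundle of degree $e>0$. If an effective divisor $T$ on $\widetilde Y$ has multiplicity $j$ along $C$, then $\Sym^j\mathcal N^*\otimes\OO_C(T)$ has a non-zero section. Thus $je+T\cdot C\ge0$. It follows that
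$$\mult_{\tilde y}p^*\Theta\ge-(p^*\Theta\cdot C)/e$$
for every effective $\Q$-Cartier divisor $\Theta$ on $Y$. The right side has a positive lower bound when the class of $\Theta$ is near $M$. Let $\pi:\widehat Y\to Y$ be the blow-up of $y$, with exceptional Cartier divisor $F$. By Theorem \ref{thm-izumi}(1), there is $c>0$ such that $\pi^*\Theta-cF$ is effective for all these $\Theta$.

Let $H$ be an ample divisor on $Y$, and let $\Gamma\subseteq\widehat Y$ be a curve not contained in $\pi^{-1}(Z_Y)$. In particular $\Gamma\not\subseteq F$. For small rational $\varepsilon>0$, Lemma \ref{lem-base} gives an effective $\Theta\sim_\Q M+\varepsilon H$ not containing $\pi(\Gamma)$. Letting $\varepsilon\to0$, we get $(\pi^*M-cF)\cdot\Gamma\ge0$. Also $\pi^*(N-M)\cdot\Gamma\ge0$ and $F\cdot\Gamma\ge0$. Hence
$$(\pi^*N-c'F)\cdot\Gamma\ge0\qquad(0<c'\le c).$$

Choose $\delta>0$ such that $N-\delta H$ is non-negative on the curves in $Z_Y$. Then choose $c'\in(0,c]$ with $\delta\pi^*H-c'F$ ample. The same inequality now holds for the curves in $\pi^{-1}(Z_Y)$. So $\pi^*N-c'F$ is nef, and
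$$0\le(\pi^*N-c'F)^n=N^n-(c')^n\mult_yY.$$
Thus $N$ is big, a contradiction.
\end{proof}

\section{Admissible log canonical models}

We construct an admissible model to which Theorem \ref{thm-cone} applies. The first lemma is close to the valuative log canonicity proved in \cite{Y1}. Its proof pushes boundaries forward, as in \cite[Lemma 1.1]{FG} and \cite[Section 3]{Y3}.

\begin{lemma}\label{lem-boundary}
There are effective $\Q$-divisors $B_k$ on $X$ such that $K_X+B_k$ is $\Q$-Cartier, its class tends to $0$ in $\N^1(X)$, and
$$\liminf_{k\to\infty}a(P;X,B_k)\ge0$$
for every prime divisor $P$ over $X$.
\end{lemma}

\begin{proof}
Choose $B\ge0$ with $K_X+B$ Cartier. Choose an effective Cartier divisor $T$ so large that $(X,B-T)$ is sub-lc, i.e., has non-negative log discrepancies. For $h=f^k$ of degree $d$, put
$$B_k:=\tfrac1d\,h_*(B+R_h),\qquad T_k:=\tfrac1d\,h_*T.$$
Then $K_X+B_k\sim_\Q\frac1dh_*(K_X+B)$. Taking norms shows that $h_*$ preserves Cartier divisors, and $\frac1dh_*=(h^*)^{-1}$ on $\N^1(X)$. As $f$ is int-amplified, the classes of $K_X+B_k$ and $T_k$ tend to $0$.

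Let $\widetilde X\xrightarrow{p}X\xrightarrow{h}X$ be the Galois closure of $h$. Write $K_{\widetilde X}+\widetilde B=p^*(K_X+B-T)$. If $\widetilde B'$ is the average of the Galois conjugates of $\widetilde B$, then
$$K_{\widetilde X}+\widetilde B'=(h\circ p)^*(K_X+B_k-T_k).$$
Being sub-lc is preserved by averaging, and is invariant under crepant finite maps \cite[Proposition 5.20]{KM}. Hence $a(P;X,B_k)\ge-\ord_P(T_k)$.

Finally, let $q:X'\to X$ be a resolution containing $P$, with an ample divisor $H'$. Then
$$0\le\ord_P(T_k)\,P\cdot(H')^{n-1}\le q^*T_k\cdot(H')^{n-1}\longrightarrow0.\qedhere$$
\end{proof}

In particular, $X$ is lc if it is $\Q$-Gorenstein. Its lc centres are then known to be totally periodic (cf.~\cite{BH,Y3}). We need an analogous statement for an lc place. The distance used in the proof is the angular distance which Gignac and Ruggiero \cite{GR} introduced for surface singularities.

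\begin{lemma}\label{lem-place}
Suppose that $X$ is lc but not klt. Then there is an undecomposed prime divisor $E$ over $X$ with $a(E;X,0)=0$ and with centre in $Z$.
\end{lemma}

\begin{proof}
For a prime divisor $E$ over $X$, define $f(E)$ by $\ord_E\circ f^*=e\ord_{f(E)}$ with $e>0$. The ramification formula reads
\begin{equation}\label{eq-ram}
e\,a(f(E);X,0)=a(E;X,0)+\ord_E(R_f),
\end{equation}
and both terms on the right are non-negative.

Let $V$ be an lc centre of maximal dimension. Let $\mathcal D$ be the set of prime divisors over $X$ with log discrepancy $0$ and centre $V$. By Galois conjugacy of valuations, each component of $f^{-k}(V)$ is the centre of a preimage under $f^k$ of a member of $\mathcal D$. So it is an lc centre by \eqref{eq-ram}. There are finitely many lc centres, hence $f^{-k}(V)=f^{-k'}(V)$ for some $k<k'$. Thus $V\subseteq Z$, and after iterating $f$ we may assume $f^{-1}(V)=V$.

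By \eqref{eq-ram}, all preimages of members of $\mathcal D$ lie in $\mathcal D$, and $V\not\subseteq\Supp R_f$. The latter fact and \eqref{eq-ram} give $f(\mathcal D)\subseteq\mathcal D$. So $f:\mathcal D\to\mathcal D$ is surjective. If it is injective, every member of $\mathcal D$ is undecomposed, and we are done.

Let $\mm$ be the maximal ideal of $\OO_{X,V}$, and put
$$d(E,E'):=\log\sup_{\mm\setminus0}\frac{\ord_E}{\ord_{E'}}+\log\sup_{\mm\setminus0}\frac{\ord_{E'}}{\ord_E}.$$
This is unchanged when the valuations are rescaled. It satisfies the triangle inequality and is positive for $E\ne E'$. Since $f^*\mm\subseteq\mm$, we have $d(f(E),f(E'))\le d(E,E')$.

We claim that $d$ is finite and $(\mathcal D,d)$ is totally bounded. Fix a log resolution of $X$ and the ideal of $V$. Every member of $\mathcal D$ is monomial, with positive weights, in some divisors of log discrepancy $0$ on this resolution. Their centres contain $V$, and so equal $V$ by maximality. If $V$ is a point, $\mathcal D$ thus lies in the dual complex of the fibre over $V$. After blowing up strata, Theorem \ref{thm-izumi}(2) shows that $d$ is continuous on the square of this compact complex. The claim follows in this case.

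In general, lift a transcendence basis of $\C(V)$ to $\OO_{X,V}$. The lifts generate a subfield $\kappa$, and $\OO_{X,V}$ is the local ring of a closed point on a normal $\kappa$-variety. Extend scalars to $\bar\kappa$ and choose a point above it. Our valuations extend to monomial valuations centred at that point, and their distances can only increase. So the claim follows from Theorem \ref{thm-izumi}(2) over $\bar\kappa$.

Now $f$ extends to a surjective non-expanding self-map of the compact completion of $\mathcal D$. Such a map is an isometry \cite[Theorem 1.6.15]{BBI}, and hence is injective.
\end{proof}

\begin{proposition}\label{prop-model}
There is an admissible $\mu:Y\to X$ such that:
\begin{itemize}
\item[(1)] $Y$ is lc and $K_Y$ is $\mu$-ample.
\item[(2)] $\mu$ is an isomorphism only if $X$ is klt.
\item[(3)] $-K_Y$ is pseudo-effective.
\end{itemize}
\end{proposition}

\begin{proof}
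If $X$ is klt, take $Y=X$.

Suppose that $K_X$ is not $\Q$-Cartier. Following Hashizume \cite[Section 4]{Ha}, $X$ is {\it pseudo-lc} if $\sup_{(U,B)}a(P;U,B)\ge0$ for every prime divisor $P$ over $X$. Here $U$ is an affine open set meeting the centre of $P$, and $B\ge0$ is such that $K_U+B$ is $\R$-Cartier. The main theorem of \cite{Ha} says that a pseudo-lc variety has a small projective birational modification satisfying (1). By Lemma \ref{lem-boundary}, it applies to $X$. This modification is not an isomorphism, since $K_Y$ is $\Q$-Cartier.

In the remaining case $X$ is lc but not klt. Take $E$ from Lemma \ref{lem-place}. Let $\pi:(X',S)\to X$ be a $\Q$-factorial dlt modification containing $E$. Thus $S$ is the reduced exceptional divisor and $K_{X'}+S=\pi^*K_X$. We use \cite[Theorem 1.1]{Bi}: if $(X',B+B')$ is lc, $B,B'\ge0$ are $\Q$-divisors, $B'$ is $\Q$-Cartier and $K_{X'}+B+B'\sim_\Q0$ over $X$, then $(X',B)$ has a good minimal model or a Mori fibre space over $X$. The second case cannot occur, as $\pi$ is birational.

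Hence $(X',S-E)$ has a log canonical model $\mu:Y\to X$. Let $S_Y$ and $E_Y$ be the transforms of $S$ and $E$. Then $K_Y+S_Y=\mu^*K_X$, and $-E_Y$ is $\Q$-Cartier and $\mu$-ample. We have $E_Y\ne0$, because $\mu_*\OO_Y(-mE_Y)=\pi_*\OO_{X'}(-mE)\ne\OO_X$ for sufficiently divisible $m$. Every $\mu$-contracted curve lies in $E_Y$, so $E_Y=S_Y$ is the only exceptional divisor. Therefore $\mu$ is admissible, $K_Y=\mu^*K_X-E_Y$, and (1) and (2) hold.

In each of the three cases, $\mu^*(K_X+B_k)-K_Y$ is effective for the $B_k$ of Lemma \ref{lem-boundary}. Its class tends to $-K_Y$, which proves (3).
\end{proof}

\section{Test families and proof of Theorem \ref{main-cone}}

\begin{proposition}\label{prop-key}
Let $f$ be an int-amplified endomorphism of a normal projective variety $X$ of dimension $n\ge1$. At least one of the following holds.
\begin{itemize}
\item[(1)] $X$ is klt and $-K_X$ is nef.
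\item[(2)] There are rational curves $C_1,\dots,C_k$ on $X$, with $0\le k\le n$, such that every nef class which is ample along $Z$ and positive on all $C_i$ is ample.
\end{itemize}
\end{proposition}

\begin{proof}
Assume that (1) fails, and take $\mu:Y\to X$ from Proposition \ref{prop-model}. For each $K_Y$-negative extremal ray $R$, choose a rational curve $\Gamma_R$ spanning it with $-K_Y\cdot\Gamma_R\le2n$. Since $K_Y$ is $\mu$-ample, $\mu(\Gamma_R)$ is a curve.

Suppose that the contraction of $R$ is birational. The pullback of an ample class is big and vanishes on $R$. A small perturbation of it is big and negative on $R$. So $\Gamma_R\subseteq Z_Y$ by Lemma \ref{lem-base}.

If the contraction is not birational, the non-zero form $x\mapsto x^n$ on $\N^1(Y)$ vanishes on the hyperplane $R^\perp$ (cf.~\cite[Lemma 4.4]{MZ}). So there are at most $n$ such rays. Let $C_1,\dots,C_k$ be the corresponding curves $\mu(\Gamma_R)$.

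Let $D$ be nef, ample along $Z$ and positive on all $C_i$. By the last two paragraphs, there is $\delta>0$ with $\mu^*D\cdot\Gamma_R\ge\delta$ for all $R$. By Theorem \ref{thm-cone}, $K_Y+t\mu^*D$ is nef for $t\ge2n/\delta$. Put
$$N:=K_Y+2t\mu^*D,\qquad M:=-K_Y.$$
For large $t$, the class $N$ is ample along $Z_Y$, because $K_Y$ is $\mu$-ample and $D$ is ample along $Z$. Moreover, $M$ is pseudo-effective and $N-M$ is nef.

Suppose that $D$ is not big. Since $N+M=2t\mu^*D$, the class $N$ is not big either. By Lemma \ref{lem-sesh}, $-K_Y$ is nef. Then $\mu$ contracts no curve, so it is an isomorphism. Proposition \ref{prop-model}(2) now gives (1), contrary to our assumption.

Hence $D$ is big. For $H$ ample and $\varepsilon>0$ small, $D-\varepsilon H$ is big and is non-negative on the curves in $Z$. It is nef by Lemma \ref{lem-base} applied to the identity of $X$. So $D$ is ample.
\end{proof}

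\begin{definition}
A {\it test family} for a projective variety $X$ is a finite set of morphisms $T_j\to X$, each $T_j$ being $\PP^1$ or an abelian variety, such that a class in $\N^1(X)$ is nef whenever its pullbacks to all the $T_j$ are nef.
\end{definition}

If $X'\to X$ is surjective, a test family for $X'$ gives one for $X$ by composition.

\begin{proposition}\label{prop-klt}
Let $X$ be a klt projective variety with $-K_X$ nef and with an int-amplified endomorphism $f$. Then $X$ has a test family.
\end{proposition}

\begin{proof}
We first reduce to the $\Q$-factorial case (cf.~\cite[Section 6]{MYY}). By \cite{BCHM}, the set of small projective $\Q$-factorializations $X'\to X$ is finite and non-empty. Given $X'$, let $X''$ be the normalization of the main component of its base change by $f$. Then $X''\to X$ is small and $X''\to X'$ is finite. By Lemma \ref{lem-cl}, each Weil divisor on $X''$ is $\Q$-linearly equivalent to a pullback from $X'$. So $X''$ is $\Q$-factorial. The self-map $X'\mapsto X''$ of a finite set has a periodic point, and an iterate of $f$ lifts to that model. We replace $X$ by it.

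By the main theorem of \cite{Y2}, $X$ now has a finite quasi-\'etale cover whose Albanese morphism has general fibre of Fano type. We replace $X$ by this cover, which is again klt with nef anticanonical divisor. The endomorphism is no longer needed. By \cite[Theorem A]{Wa}, the Albanese morphism $\pi:X\to A=\C^g/\Lambda$ of a klt projective variety with nef anticanonical divisor is a locally constant fibration. That is,
$$X=(\C^g\times F)/\Lambda$$
for a diagonal action, where $F$ is the fibre. Here $F$ is of Fano type. So $H^1(F,\OO_F)=0$, and $\NE(F)$ is spanned by finitely many rational curves.

The action of $\Lambda$ on $F$ preserves the restriction of an ample class of $X$. Since $\Pic^0(F)=0$, it factors through a linear algebraic group. After an \'etale cover of $A$, we may assume that the Zariski closure $\mathbf T$ of the image of $\Lambda$ is connected. It is commutative, so it fixes a point of $F$ by Borel's theorem. This point gives a section $\sigma:A\to X$.

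Let $L$ be a line bundle on $X$ with $L|_F$ ample and $\sigma^*L$ nef. We claim that $L$ is nef. After passing to a power, $L|_F$ is very ample and $\mathbf T$-linearized. The linearization defines a line bundle $L'$ on $X$. It is a quotient of $\pi^*\mathcal E$, where $\mathcal E$ is the flat bundle attached to the $\Lambda$-module $H^0(F,L|_F)$. As $\Lambda$ is commutative, $\mathcal E$ is a successive extension of flat line bundles. Hence $\mathcal E$ and $L'$ are nef. Also $\sigma^*L'$ is flat, and so is numerically trivial.

The bundle $L\otimes(L')^{-1}$ is trivial on one fibre. It is then topologically trivial on every fibre, and hence trivial there since $H^1(F,\OO_F)=0$. So it comes from $A$. This gives $L\equiv L'+\pi^*\sigma^*L$ and proves the claim.

If $D\in\N^1(X)$ is nef on $F$ and on $\sigma(A)$, apply the claim to rational classes $D+H$ with $H$ ample and tending to $0$. We find that $D$ is nef. So $\sigma$ and the normalizations of the rational curves spanning $\NE(F)$ form a test family.
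\end{proof}

\begin{proof}[Proof of Theorem \ref{main-cone}]
We show by induction on $\dim X$ that $X$ has a test family. The case of a point is trivial. The endomorphism lifts to the normalization, so we may assume that $X$ is normal. By Proposition \ref{prop-klt}, we may assume that Proposition \ref{prop-key}(2) holds.

Each irreducible component of $Z$ carries an int-amplified endomorphism, and so has a test family by induction. Take the union of these families and the normalizations of the curves $C_i$. Suppose that $D$ is nef on all its members but is not nef. Let $H$ be ample, and let $t>0$ be minimal with $D+tH$ nef. Then $D+tH$ is ample along $Z$ and positive on all $C_i$. So it is ample, contradicting the minimality of $t$. This completes the induction.

A morphism from an abelian variety to $X$ is the quotient by an abelian subvariety followed by a finite morphism. So we may assume that all members of the test family are finite morphisms. The sum in the theorem then has dual cone $\Nef(X)$. Each summand is the cone over a compact convex subset of the hyperplane $\{H=1\}$, so the sum is closed. By duality it equals $\NE(X)$.
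\end{proof}

\begin{remark}\label{rem-field}
On a polarized abelian variety $(A,H)$ of dimension $g$, a real class $D$ is nef if and only if $D^i\cdot H^{g-i}\ge0$ for all $i$. So a test family can be spread out and specialized to any algebraically closed field of definition of $X$. By the Lefschetz principle, Theorem \ref{main-cone} holds over every algebraically closed field of characteristic zero.
\end{remark}

\section{Proof of Theorem \ref{main-lmi} and Corollary \ref{main-cor}}

\begin{lemma}\label{lem-lmi}
Let $X$ be as in Theorem \ref{main-cone}. There is a linear map $M$ from $\NS_\Q(X)$ to a space of rational symmetric matrices such that $D\in\N^1(X)$ is nef if and only if $M(D)\succeq0$. Moreover, $M(D)$ is positive definite for ample $D$.
\end{lemma}

\begin{proof}
By Theorem \ref{main-cone} and by taking block diagonal matrices, it suffices to treat a polarized abelian variety $(A,H)$ of dimension $g>0$. Let $M(D)$ be the quadratic form $u\mapsto u^*D\cdot H^{g-1}$ on $\End(A)_\R$. The class $D$ corresponds to an element $T\in\End(A)_\R$ which is self-adjoint for the Hermitian form of $H$. It is nef (resp.~ample) exactly when $T$ is positive semidefinite (resp.~definite). Up to a positive constant, $M(D)$ is $u\mapsto\operatorname{tr}(u^\dagger Tu)$. This is positive semidefinite (resp.~definite) if $T$ is. If $T$ has a negative eigenvalue, the corresponding spectral projector is a real polynomial in $T$, and $M(D)$ is negative on it.
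\end{proof}

\begin{proof}[Proof of Corollary \ref{main-cor}]
By Lemma \ref{lem-lmi}, $\Nef(X)$ is semialgebraic, and the non-zero polynomial $\det M$ vanishes on its boundary. Distinct facets give distinct linear factors of $\det M$. This proves (1).

The extreme points of a compact slice of $\NE(X)$ form a semialgebraic set. Such a set is finite or uncountable, which gives (2).

On an abelian variety, a nef Cartier divisor which is not ample is numerically trivial on a non-zero abelian subvariety. So a divisor as in (3) is ample on every $A_j$. By Theorem \ref{main-cone} it is positive on $\NE(X)\setminus\{0\}$, and hence is ample.
\end{proof}

For the converse we use split projective bundles over a power of an elliptic curve. Their use as a source of round cones goes back to Cutkosky \cite{Cu}.

\begin{proof}[Proof of Theorem \ref{main-lmi}]
Clearly (2) implies (1), and (1) implies (3) by Lemma \ref{lem-lmi}. Assume (3), with matrices of size $s$. Choose rational coordinates $t_1,\dots,t_r$ on $V$ which are positive on $\mathcal K\setminus\{0\}$. Write $M(t)=\sum t_jM_j$ and $|t|=\sum t_j$. The $M_j$ are linearly independent, since $\mathcal K$ contains no line. For a small rational $\varepsilon>0$, put
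$$B_j:=I-\varepsilon M_j,\quad B_{r+j}:=-B_j\quad(1\le j\le r),\qquad
S_j:=\begin{pmatrix}I&B_j\\B_j&-I\end{pmatrix}\quad(1\le j\le2r).$$
The matrices $B_1,\dots,B_r$ are linearly independent for all but finitely many $\varepsilon$.

{\it Step 1: a bundle and its nef cone.}
Let $E$ be an elliptic curve without complex multiplication, and let $A=E^{2s}$. Then $\NS(A)$ is the group of integral symmetric matrices of size $2s$, and the nef classes are the positive semidefinite ones. Choose symmetric representatives of a basis and multiply them by a common positive integer. This gives a linear map $S\mapsto L(S)$ from real symmetric matrices to symmetric $\R$-divisor classes, with $L_j:=L(S_j)$ integral for all $j$. For rational $S\succeq0$, the class $L(S)$ is semiample. Indeed, a symmetric nef line bundle is, up to torsion, the pullback of an ample bundle from a quotient of $A$.

Let $\pi:P\to A$ be the fibre product of the $\PP(\OO_A\oplus L_j)$ for $1\le j\le2r$, with tautological classes $\xi_j$. Put
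$$D(u,S):=\sum u_j\xi_j+\pi^*L(S).$$
This parametrizes $\N^1(P)$. Since $[2]^*L_j\sim4L_j$, the map $[2]$ and the fourth power maps on the fibres define $g\in\SEnd(P)$ with $g^*D(u,S)\sim_\R4D(u,S)$.

We claim that $D(u,S)$ is nef if and only if
\begin{equation}\label{eq-nef}
\text{all }u_j\ge0,\quad\text{and}\quad S_J:=S+\sum_{j\in J}u_jS_j\succeq0\ \text{ for all }J\subseteq\{1,\dots,2r\},
\end{equation}
and that it is semiample if it is nef and rational. Necessity follows by restricting to a fibre and to the $2^{2r}$ coordinate sections. Conversely, $\xi_j\sim\Sigma_j\sim\Sigma_j'+\pi^*L_j$ for disjoint prime divisors $\Sigma_j$ and $\Sigma_j'$. Thus
$$D(u,S)\sim_\R\sum_{j\notin J}u_j\Sigma_j+\sum_{j\in J}u_j\Sigma'_j+\pi^*L(S_J),$$
with $\Q$-linear equivalence in the rational case. Any given point avoids the first two sums for a suitable $J$. This proves the claim.

{\it Step 2: a face isomorphic to $\mathcal K$.}
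Let $\mathcal F$ be the face of $\Nef(P)$ on which the upper left block of $S_\emptyset$ and the lower right block of $S_{\{1,\dots,2r\}}$ vanish. By semidefiniteness, the off-diagonal blocks of these two matrices vanish too. Hence $\sum u_jB_j=0$ on $\mathcal F$. So $u=(t,t)$ with $t\in\R^r_{\ge0}$, and
$$S=\begin{pmatrix}0&0\\0&2|t|I\end{pmatrix},\qquad
S_J=\begin{pmatrix}p_JI&\beta_J\\\beta_J&q_JI\end{pmatrix},$$
where $p_J=\sum_{j\in J}u_j$, $q_J=\sum_{j\notin J}u_j$ and $\beta_J=\sum_{j\in J}u_jB_j$. By \eqref{eq-nef}, $\mathcal F$ is identified with the set of $t\in\R^r_{\ge0}$ such that $\|\beta_J\|^2\le p_Jq_J$ for all $J$, in the operator norm.

The inequality is trivial if $J$ or its complement is empty. If $J$ is $\{1,\dots,r\}$ or its complement, it says $0\preceq\varepsilon M(t)\preceq2|t|I$. For small $\varepsilon$, this is equivalent to $t\in\mathcal K$.

Let $J$ be any other subset, and let $t\in\mathcal K$ with $|t|=1$. Then $p_J,q_J>0$ and $p_J+q_J=2$. At $\varepsilon=0$ we have $\beta_J=cI$ with $|c|\le\min(p_J,q_J)$. Equality $c^2=p_Jq_J$ would force $|c|=1$. As all $t_j>0$, this happens only for the two subsets just treated. So the inequality is strict at $\varepsilon=0$. By compactness it holds on all of $\mathcal K$ for small $\varepsilon$. Therefore $\mathcal F\cong\mathcal K$, compatibly with the rational structures.

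{\it Step 3: contraction.}
Let $D=D(u,S)$ be a rational point of the relative interior of $\mathcal F$. It is semiample, and defines a contraction $\psi:P\to X$ onto a normal projective variety. Since $g^*D\sim_\Q4D$, the map $g$ descends to a polarized endomorphism of $X$.

If $N$ is nef on $X$, then $mD-\psi^*N$ is nef for large $m$. So $\psi^*N\in\mathcal F$, as $\mathcal F$ is a face. Conversely, let $D'=D(u',S')\in\mathcal F$ be rational. Then $mD-D'$ is nef for large $m$, so $D'$ is numerically trivial on the fibres of $\psi$. Being semiample, it descends to $X$. Hence $\psi^*\Nef(X)=\mathcal F$, and (2) holds.
\end{proof}

\section{Equivariant log MMP and proof of Theorem \ref{main-mmp}}

\begin{definition}\label{def-mmp}
A {\it finite log MMP} is a sequence $X_0\dashrightarrow X_1\dashrightarrow\dots\dashrightarrow X_m$ of normal projective varieties of the following kind. For each $i<m$ there are an lc pair $(X_i,\Delta_i)$ and a $(K_{X_i}+\Delta_i)$-negative extremal ray, with contraction $\pi:X_i\to S$, such that one of the following holds.
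\begin{itemize}
\item[(a)] $X_{i+1}=S$.
\item[(b)] $\pi$ is birational, $X_{i+1}\to S$ is small, and the transform of $K_{X_i}+\Delta_i$ on $X_{i+1}$ is $\R$-Cartier and ample over $S$.
\end{itemize}
The sequence is {\it $G$-equivariant} if each $g\in G$ induces a surjective endomorphism of each $X_i$.
\end{definition}

\begin{proof}[Proof of Theorem \ref{main-mmp}]
Let $\mathbf G$ be the Zariski closure of $\{g^*\mid g\in\SEnd(X)\}$ in $\GL(\NS^w(X)_\C)$. It is a closed submonoid, hence a subgroup. Put $\Phi:=\mathbf G/\mathbf G^\circ$, and let $G$ be the kernel of the surjective homomorphism $g\mapsto(g^*)^{-1}\mathbf G^\circ$. The pullbacks by elements of $G$ are Zariski dense in $\mathbf G^\circ$, and $G$ contains an int-amplified endomorphism.

(1) Fix a finite log MMP with $X_0=X$. We prove by induction on $i$ that $G$ descends to $X_i$, and that $\NS^w(X_i)$ is a subquotient of $\NS^w(X)$ for the pullback action of $G$.

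Assume this for $i$, and let $R$ and $\pi:X_i\to S$ be the next ray and its contraction. The action of $G$ on $\NS_\C(X_i)\subseteq\NS^w(X_i)_\C$ extends to an algebraic action of $\mathbf G^\circ$. The variety $X_i$ has an int-amplified endomorphism. By Corollary \ref{main-cor}, the facets of $\Nef(X_i)$ span finitely many hyperplanes, and $R^\perp$ is one of them. They are permuted by $G$, and so by $\mathbf G^\circ$. This group is connected, so it fixes each of them. Thus $g_*R=R$ for all $g\in G$, and $g$ descends to $g_S\in\SEnd(S)$ by the rigidity lemma.

In case (b), put $D=K_{X_i}+\Delta_i$. By Theorem \ref{thm-cone}, $g^*D\sim_\R cD$ over $S$ for some $c>0$. Let $X'$ be the normalization of the main component of the base change of $X_{i+1}\to S$ by $g_S$. It is small over $S$ and finite over $X_{i+1}$. So the transform of $g^*D$ on $X'$ is ample over $S$, and hence so is that of $D$. A small model with this property is unique. Thus $X'=X_{i+1}$, and $g$ descends to $X_{i+1}$.

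It remains to check the assertion on $\NS^w$. If $\pi$ is birational, pushforward gives a surjection $\NS^w(X_i)\to\NS^w(X_{i+1})$. It commutes with $g^*$, since $g$ is finite on both varieties.

Suppose that $\pi$ has relative dimension $d>0$. Let $U\subseteq\NS^w(X_i)$ be spanned by the prime divisors whose images have codimension at least two in $S$. This subspace is $G$-stable. Outside a subset of codimension two, $S$ is smooth and $\pi$ is flat. So there is a $G$-equivariant pullback
$$\pi^*:\NS^w(S)\to\NS^w(X_i)/U.$$
For $H$ ample, the map $T\mapsto\pi_*(H^d\cdot T)$ kills $U$, and its composition with $\pi^*$ is a positive scalar. So $\pi^*$ is injective, and the induction is complete.

(2) We adapt Minkowski's argument for finite linear groups (cf.~\cite{Se}). Let $r=\rho_w(X)$. Choose finitely many $g^*$ meeting all components of $\mathbf G$, and let $\Gamma\subseteq\GL_r(\Q)$ be the group they generate. For all large primes $p$, we have $\Gamma\subseteq\GL_r(\Z_{(p)})$.

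Suppose that $\gamma\in\Gamma$ is the identity modulo $p$. Its eigenvalues lie in the group $\{\lambda\in\overline{\Q}_p\mid|\lambda-1|_p\le1/p\}$, which is torsion-free for odd $p$. So the Zariski closure of $\langle\gamma\rangle$ is connected, and $\gamma\in\mathbf G^\circ$. Hence $|\Phi|$ divides
$$|\GL_r(\mathbb F_p)|=p^{r(r-1)/2}\prod_{i=1}^r(p^i-1)$$
for all large $p$. For an odd prime $\ell$, choose $p$ generating $(\Z/\ell^2)^\times$. The exponent of $\ell$ in this number is then $\sum_{j\ge0}\lfloor r/(\ell^j(\ell-1))\rfloor$. For $\ell=2$, choose $p\equiv3\pmod8$. The exponent is then $\lfloor r/2\rfloor+\sum_{j\ge0}\lfloor r/2^j\rfloor$. Therefore $|\Phi|$ divides $b(r)$.
\end{proof}

\end{document}
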